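\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\et}{\text{\rm\'et}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\mathfrak{Top}_\infty}
\newcommand{\Str}{\mathfrak{Str}}
\newcommand{\Geo}{\mathfrak{Geom}}
\newcommand{\iGpd}{\mathbf{Gpd}_\infty}
\newcommand{\Shi}{\operatorname{Sh}_\infty}
\newcommand{\Pshi}{\operatorname{Psh}_\infty}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
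\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sU}{\mathscr U}
\newcommand{\Uni}{\mathbb U}
\newcommand{\lbar}{\overline{\sL}}
\newcommand{\dbar}{\overline{\sD}}
\newcommand{\ubar}{\overline{\sU}}

\title{A Short Proof of the Representability Theorem\\ for Higher Orbifolds and Deligne-Mumford Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carchedi proved that the structured $\infty$-topoi locally modeled on a given set of models form, with their \'etale morphisms, an $\infty$-topos of sheaves. He deduced that higher orbifolds and Deligne-Mumford stacks are exactly the \'etale prolongations. We give a short proof of these theorems in their original generality, including the case of a proper class of models. It rests on one observation: the sheaf of maps into a slice $\cE/V$ is the inverse image of $V$ along an evaluation map. Sheafification follows formally, and the universal \'etendue is obtained by putting a structure sheaf on an $\infty$-topos of sheaves. Lurie's theorem on gluing $\infty$-topoi along \'etale maps is not used, and is recovered as a corollary.
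\end{abstract}

\section{Introduction}

\emph{Orbifolds} \cite{satake} and \emph{Deligne-Mumford stacks} \cite{DM} are both built by gluing simple pieces along \'etale maps, while remembering the symmetries that the gluing creates. Lurie \cite{dag} described the higher and derived versions of the latter as $\infty$-topoi with a structure sheaf. Carchedi \cite{car} extended this description to arbitrary local models, and called the glued objects \emph{\'etendues}. Generalizing his $2$-categorical results in \cite{prol}, he showed that an \'etendue is the same thing as a sheaf on the local models and their \'etale maps. This yields a representability criterion which applies equally in differential topology and in classical, derived and spectral algebraic geometry.

The purpose of this paper is to give a simpler proof of these results. We use only the basic properties of $\infty$-topoi listed in Section \ref{sec:prelim}, and we assume no result of \cite{car}.

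\subsection{Overview of the approach}

The original proof, which is the only one we know in this generality, occupies Chapter 5 of \cite{car}. It starts from Lurie's gluing theorem (\cite[6.3.5.13]{htt}, \cite[2.3.5]{dag}), which supplies colimits of \'etale diagrams. Sheafification is then assembled from the sheafifications on the individual models, using a Cartesian fibration of presheaf categories and a relative adjoint. A terminal \'etendue is found as the colimit of an identity functor. Finally, sheaves on the models are compared with sheaves on all \'etendues, by passing to $\infty$-topoi in a larger universe. We need none of these four steps. Our argument runs as follows.

\begin{enumerate}
\item The maps from the slices of a model $\cD$ to an \'etendue $\cE$ form an object $[\cD,\cE]$ of $\cD$, which comes with an evaluation map $e\colon\cD/[\cD,\cE]\to\cE$. Then $[\cD,\cE/V]\simeq e^*V$, so this object depends on $V$ in a colimit-preserving way.
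\item Consider the maps of presheaves that become invertible in the underlying $\infty$-topos of every model. Step 1 shows both that the local objects for these maps are the sheaves, and that the functor of points preserves colimits of slices.
\item It follows that the slice of the $\infty$-topos of sheaves (for \'etale maps) over a model is that model. The structure sheaves of the models therefore descend to this $\infty$-topos, and make it the universal \'etendue.
\end{enumerate}

The definitions and the main theorems are Carchedi's. Deducing full faithfulness from the preservation of colimits is the strategy of \cite[\S2.4]{dag} and \cite[\S5.2]{car}. The conclusion of step 1 is a form of \cite[Lemma 5.2.1]{car}, which goes back to \cite[\S2.3]{dag}. Our proof of it, by a universal element, is parallel to an argument of Uemura \cite{uemura} about products of families, given in the course of his new proof of the gluing theorem. Recovering a small topos as a slice of a topos of sheaves for \'etale maps is familiar from Lurie's fractured $\infty$-topoi \cite[Chapter 20]{sag}; see also Clough \cite{clough} and Neugebauer and Zhu \cite{NZ}. The sites used there carry a Grothendieck topology and a pullback-stable class of admissible maps, and neither is assumed here. Our contribution is the use of step 1 to construct sheafification, and the direct construction of the universal \'etendue in step 3.

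\subsection{Organization and main results}

Section \ref{sec:prelim} lists the facts we use from higher topos theory. Section \ref{sec:str} recalls structured $\infty$-topoi and establishes descent for their morphisms. The main theorems are proved in Section \ref{sec:etendues}.

For a class $\sL$ of structured $\infty$-topoi, let $\lbar$ be the $\infty$-category of $\sL$-\'etendues. A superscript ``\'et'' means that only \'etale morphisms are kept. To speak of sheaves one first enlarges $\sL$, without changing $\lbar$, so that it contains a site for each of its objects. Such a class $\sD$ is called a \emph{strong \'etale blossom}. The following three statements are Theorems 1.2.1--1.2.4 of \cite{car}, with the precise hypotheses of \cite[\S\S5.2--5.3]{car}.

\begin{thm}\label{thm:A}
If $\sD$ is a locally small strong \'etale blossom, then $\dbar$ is locally small and the functor of points $\dbar\to\Shi(\sD)$ is fully faithful.
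\end{thm}

The sheaves in its essential image are called \textbf{Deligne-Mumford stacks}.

\begin{thm}\label{thm:B}
Let $\sL$ be small. There is a small strong \'etale blossom $\sD$ with $\dbar=\lbar$, and for any such $\sD$ there is a canonical equivalence
\[\lbar^{\et}\simeq\Shi(\sD^{\et}).\]
Moreover, $\Uni:=\Shi(\sD^{\et})$ is an $\infty$-topos with a canonical structure sheaf $\cO_\Uni$, and $(\Uni,\cO_\Uni)$ is a terminal object of $\lbar^{\et}$.
\end{thm}

\begin{thm}\label{thm:C}
Let $\sD$ be a locally small strong \'etale blossom. For each small strong \'etale blossom $\sU\subseteq\sD$, restriction along $j_\sU\colon\sU^{\et}\to\sD$ has a left adjoint
\[j^\sU_!\colon\Shi(\sU^{\et})\to\Shi(\sD).\]
A sheaf on $\sD$ is Deligne-Mumford if and only if it lies in the essential image of some $j^\sU_!$. If $\sD$ is small, the single functor $j_!=j^\sD_!$ suffices.
\end{thm}

Section \ref{sec:ex} gives two examples and derives the gluing theorem.

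\subsection{Conventions and notation}

We use the language of \cite{htt} and, for the most part, the notation of \cite{car}, whose results are numbered as in the arXiv version. Thus $\iGpd$ is the $\infty$-category of small $\infty$-groupoids, $\Pshi(\sA)=\Fun(\sA^{\op},\iGpd)$, and $\T$ is the $\infty$-category of $\infty$-topoi and geometric morphisms. We write $\Geo(\cE,\cF)$ for the $\infty$-category of left exact colimit-preserving functors $f^*\colon\cF\to\cE$. ``Small'' means essentially small, and full subcategories are closed under equivalence. A set of objects $(U_\alpha)$ of an $\infty$-topos is a \textbf{cover} if $\coprod U_\alpha\to1$ is an effective epimorphism.

\section{Preliminaries on higher topos theory}\label{sec:prelim}

A geometric morphism is \textbf{\'etale} if it is equivalent to a projection $\cE/U\to\cE$. We use the following facts, none of which depends on the gluing theorem.

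\begin{description}
\item[(T1) Representability] \cite[5.5.2.2]{htt}. If $\cE$ is an $\infty$-topos, a functor $\cE^{\op}\to\iGpd$ that preserves small limits is representable.

\item[(T2) Descent] \cite[6.3.2.3, 6.3.5.14]{htt}. Small colimits in $\T$ are computed as limits of the underlying $\infty$-categories along inverse image functors. The functor $\cE\to\T$, $U\mapsto\cE/U$, preserves small colimits.

\item[(T3) Slices] \cite[6.3.5.5--6.3.5.10]{htt}. For $f\colon\cE\to\cF$ there is an equivalence
\[\Hom_{\T/\cF}(\cE/U,\cF/V)\simeq\Hom_\cE(U,f^*V),\]
natural in $U$ and $V$. \'Etale morphisms compose, any morphism between \'etale objects of $\T/\cF$ is \'etale, and $V\mapsto\cF/V$ is an equivalence $\cF\simeq\T^{\et}/\cF$. These equivalences are natural in $\cF$, with $f^*$ corresponding to pullback along $f$. (As $\cF/V$ represents a functor of the pair $(\cF,V)$, the Yoneda lemma makes $(\cF,V)\mapsto(\cF/V\to\cF)$ a map of Cartesian fibrations over $\T$.)

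\item[(T4) Localization] \cite[5.5.4.15, 5.5.4.16, 6.2.1.1]{htt}. Let $\sA$ be small, and let $W$ be the class of maps inverted by a left exact colimit-preserving functor from $\Pshi(\sA)$ to an $\infty$-topos. The $W$-local presheaves form an accessible left exact localization of $\Pshi(\sA)$, and each presheaf admits a map in $W$ to a $W$-local one.

\item[(T5) Sites] \cite[proof of 6.1.5.3]{htt}. Every $\infty$-topos $\cE$ has a \textbf{site}. By this we mean a small full subcategory $\sC\subseteq\cE$ such that the colimit-preserving extension $a\colon\Pshi(\sC)\to\cE$ of the inclusion is left exact and has a fully faithful right adjoint.
\end{description}

If $\sC$ is a site for $\cE$, every object of $\cE$ is a colimit of objects of $\sC$, and $1\simeq\colim_{C\in\sC}C$. Slicing the adjunction over $C\in\sC$ shows that $\sC/C$ is a site for $\cE/C$. We also recall that the coproduct of the terms of a diagram maps to its colimit by an effective epimorphism \cite[6.2.3.13]{htt}.

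\section{Structured $\infty$-topoi and \'etale morphisms}\label{sec:str}

Fix an $\infty$-topos $\cB$ with a \textbf{geometric structure} \cite[1.4.3]{dag}. This is a factorization system $(\cG_L^\cE,\cG_R^\cE)$ on $\Geo(\cE,\cB)$ for each $\infty$-topos $\cE$, with both classes stable under restriction along geometric morphisms.

\begin{dfn}
A \textbf{structured $\infty$-topos} is an $\infty$-topos $\cE$ with an object $\cO_\cE$ of $\Geo(\cE,\cB)$. A morphism $\cE\to\cF$ is a geometric morphism $f$ with a map $\alpha\colon f^*\cO_\cF\to\cO_\cE$ in $\cG_R^\cE$. These form a Cartesian fibration $\Str\to\T$. Its Cartesian morphisms are those with $\alpha$ invertible, and they form the subcategory $\T/\cB$. A morphism is \textbf{\'etale} if $f$ is \'etale and $\alpha$ is invertible.
\end{dfn}

A slice $\cE/U$ always carries the restricted structure sheaf. Since $\T/\cB\to\T$ is a right fibration, (T3) gives natural equivalences
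\begin{equation}\label{eq:slice}
\Str^{\et}/\cE\simeq\T^{\et}/\cE\simeq\cE .
\end{equation}
If $\sK$ is either $\Str$ or $\Str^{\et}$ and $f\colon\cE\to\cF$ is a morphism of $\sK$, then (T3) also gives
\begin{equation}\label{eq:lift}
\Hom_{\sK/\cF}(\cE/U,\cF/V)\simeq\Hom_\cE(U,f^*V).
\end{equation}
For $\Str$ this holds because $\cF/V\to\cF$ is Cartesian. For $\Str^{\et}$, note in addition that any lift to $\cF/V$ of an \'etale morphism is \'etale.

\begin{lem}\label{lem:descent}
For $\cE$ a structured $\infty$-topos, $U\mapsto\cE/U$ preserves small colimits, both as a functor to $\Str$ and as a functor to $\Str^{\et}$.
\end{lem}

\begin{proof}
Let $U=\colim U_i$ and $\cE_i=\cE/U_i$. Replacing $\cE$ by $\cE/U$, we may assume $U=1$. By (T2), $\Geo(\cE,\cB)\simeq\lim\Geo(\cE_i,\cB)$. So a morphism $\alpha$ of $\Geo(\cE,\cB)$ is invertible if its restrictions are. Likewise $\alpha$ lies in $\cG_R$ if its restrictions do. Indeed, factor it as $r\circ l$ with $l\in\cG_L$ and $r\in\cG_R$. By uniqueness of factorizations the restrictions of $l$ are invertible, hence so is $l$. It follows that
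\[\Hom_\Str(\cE,\cF)\to\lim\Hom_\Str(\cE_i,\cF)\]
is an equivalence on the fibers over $\Hom_{\T}(\cE,\cF)\simeq\lim\Hom_{\T}(\cE_i,\cF)$, and so is an equivalence.

It remains to see that $(f,\alpha)\colon\cE\to\cF$ is \'etale if its restrictions are. We have seen that $\alpha$ is invertible. In $\T/\cF$, the object $f$ is the colimit of its restrictions, and the \'etale objects are closed under small colimits by (T2) and (T3).
\end{proof}

The compactness argument in the next proof is adapted from \cite[\S5.2]{car}, where it is credited to Zhen Lin Low.

\begin{lem}\label{lem:small}
Every connected component of $\Hom_\Str(\cE,\cF)$ is small, and $\Str^{\et}$ is locally small.
\end{lem}

\begin{proof}
Choose a regular cardinal $\kappa$ such that $\cE$, $\cF$ and $\cB$ are $\kappa$-compactly generated. Restriction to $\kappa$-compact objects embeds $\Geo(\cE,\cF)$ fully faithfully in $\Fun(\cF^\kappa,\cE)$, so it is locally small. The same holds for $\Geo(\cE,\cB)$. Hence $\Hom_{\T}(\cE,\cF)$ has small components, and the map to it from $\Hom_\Str(\cE,\cF)$ has small fibers. This proves the first claim.

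If $f$ is \'etale, then $f^*$ has a left adjoint $f_!$, which preserves $\kappa$-compact objects because $f^*$ preserves colimits. So $f$ is determined by a functor $\cE^\kappa\to\cF^\kappa$, and up to equivalence there is only a set of these.
\end{proof}

\section{\'Etendues and their functors of points}\label{sec:etendues}

\subsection{\'Etendues}

\begin{dfn}
Let $\sL$ be a full subcategory of $\Str$. A structured $\infty$-topos $\cE$ is an \textbf{$\sL$-\'etendue} if it has a cover $(U_\alpha)$ such that each $\cE/U_\alpha$ admits an \'etale morphism to an object of $\sL$. These span a full subcategory $\lbar\subseteq\Str$.
\end{dfn}

Every slice $\cE/V$ of an $\sL$-\'etendue is again one, as the cover $(V\times U_\alpha)$ shows.

\begin{dfn}
A full subcategory $\sD\subseteq\Str$ is a \textbf{strong \'etale blossom}, or simply a \textbf{blossom}, if each $\cD\in\sD$ has a site $\sC_\cD$ with $\cD/C\in\sD$ for all $C\in\sC_\cD$. An object $U$ of a structured $\infty$-topos $\cE$ is a \textbf{$\sD$-chart} if $\cE/U\in\sD$.
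\end{dfn}

We call a full subcategory of $\Str$ \textbf{small} if it has only a set of objects up to equivalence. Local smallness is assumed only where stated. If $\sD$ is small, then $\sD^{\et}$ is a small $\infty$-category by Lemma \ref{lem:small}. The next lemma collects elementary facts also found in \cite[\S5.1]{car}.

\begin{lem}\label{lem:blossom}
Let $\sD$ be a blossom and let $\cE\in\dbar$.
\begin{enumerate}
\item[(i)] Any small $\sL\subseteq\Str$ is contained in a small blossom $\sU$ with $\ubar=\lbar$. If $\sL\subseteq\sD$, we may take $\sU\subseteq\sD$. In particular, $\cE\in\ubar$ for some small blossom $\sU\subseteq\sD$.
\item[(ii)] $\cE$ has a cover by $\sD$-charts, and the $\sD$-charts generate $\cE$ under small colimits.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a site for each $\cL\in\sL$, using $\sC_\cL$ if $\sL\subseteq\sD$, and adjoin to $\sL$ the slices $\cL/C$ over the objects of these sites. The result is a blossom, since $\sC/C$ is a site for $\cL/C$ when $\sC$ is one for $\cL$. It has the same \'etendues as $\sL$. For the last claim, note that a cover involves only a set of models.

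(ii) Let $(U_\alpha)$ be a cover as in the definition of an \'etendue. If $V\in\cE$ maps to some $U_\alpha$, then $\cE/V\simeq\cD/V'$ for some $\cD\in\sD$ and $V'\in\cD$. Writing $V'$ as a colimit of objects of $\sC_\cD$ exhibits $V$ as a colimit of charts. Taking $V=U_\alpha$ gives a cover by charts. An arbitrary $V$ is the colimit of the \v{C}ech nerve of $\coprod V\times U_\alpha\to V$, whose terms are coproducts of objects mapping to some $U_\alpha$.
\end{proof}

\begin{lem}\label{lem:locsmall}
If $\sD$ is a locally small blossom, then $\dbar$ is locally small.
\end{lem}

\begin{proof}
Let $\cE,\cF\in\dbar$. By Lemmas \ref{lem:descent} and \ref{lem:blossom}(ii), in showing that $\Hom(\cE,\cF)$ is small we may assume $\cE\in\sD$. Cover $\cF$ by charts $V_\alpha$. For $C\in\sC_\cE$, let $M(C)\subseteq\Hom(\cE/C,\cF)$ consist of the components of the morphisms that factor through some $\cF/V_\alpha$. Each $M(C)$ is small, by the hypothesis and Lemma \ref{lem:small}.

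Given $f\colon\cE\to\cF$, let $R\subseteq\sC_\cE$ be the sieve of those $C$ for which $f$ restricts to a point of $M(C)$. As $a$ is left exact, $a(R)=\colim_{C\in R}C$ is a subobject of $1$. By \eqref{eq:lift}, $R$ contains every $C$ that maps to some $f^*V_\alpha$, so each $f^*V_\alpha$ maps to $a(R)$. These objects cover $\cE$, whence $a(R)\simeq1$. By Lemma \ref{lem:descent}, $\Hom(\cE,\cF)\simeq\lim_{C\in R}\Hom(\cE/C,\cF)$, and $f$ lies in the image of the small space $\lim_{C\in R}M(C)$. There is only a set of sieves, so $\Hom(\cE,\cF)$ has a set of components, each of which is small.
\end{proof}

\subsection{The functor of points}

We treat \'etale morphisms and arbitrary morphisms together. In this subsection $\sD$ is a blossom, and the pair $(\sK,\sA)$ denotes either
\[(\dbar^{\et},\sD^{\et}),\qquad\text{or}\qquad(\dbar,\sD)\ \text{ with $\sD$ locally small.}\]
In both cases $\sK$ is locally small, so there is a restricted Yoneda functor
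\[h\colon\sK\to\Pshi(\sA),\qquad h\cE=\Hom_\sK(-,\cE)|_\sA .\]

\begin{dfn}[{\cite[\S5.2]{car}}]
A presheaf $F$ on $\sA$ is a \textbf{sheaf} if, for every $\cD\in\sD$, the functor $U\mapsto F(\cD/U)$ on the $\sD$-charts of $\cD$ is the restriction of a representable presheaf on $\cD$. Sheaves span a full subcategory $\Shi(\sA)\subseteq\Pshi(\sA)$.
\end{dfn}

A sheaf on $\sD$ evidently restricts to a sheaf on $\sU$, and on $\sU^{\et}$, for any blossom $\sU\subseteq\sD$.

For $\cD,\cE\in\sK$, Lemma \ref{lem:descent} and (T1) provide an object $[\cD,\cE]$ of $\cD$ with
\[\Hom_\cD(U,[\cD,\cE])\simeq\Hom_\sK(\cD/U,\cE).\]
In particular, $h\cE$ is a sheaf. The following lemma is the heart of the proof.

\begin{lem}\label{lem:key}
The functor $\cE\to\cD$, $V\mapsto[\cD,\cE/V]$, preserves small colimits.
\end{lem}

\begin{proof}
Put $H=[\cD,\cE]$, and let $e\colon\cD/H\to\cE$ be the morphism of $\sK$ classified by $\mathrm{id}_H$. Each $[\cD,\cE/V]$ maps to $H$. For $U\in\cD/H$, the definition and \eqref{eq:lift} give
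\[\Hom_{\cD/H}(U,[\cD,\cE/V])\simeq\Hom_{\sK/\cE}(\cD/U,\cE/V)\simeq\Hom_{\cD/H}(U,e^*V),\]
naturally in $U$ and $V$. So our functor is the composite $\cE\xrightarrow{e^*}\cD/H\to\cD$ of two left adjoints.
\end{proof}

\begin{prop}\label{prop:main}
For every $\cE\in\sK$, the functor $\cE\to\Shi(\sA)$, $V\mapsto h(\cE/V)$, preserves small colimits. If $\sD$ is small, then $\Shi(\sA)$ is an accessible left exact localization of $\Pshi(\sA)$, and hence an $\infty$-topos.
\end{prop}

\begin{proof}
Suppose first that $\sD$ is small. For $\cD\in\sD$, let
\[\rho_\cD\colon\Pshi(\sA)\to\Pshi(\sC_\cD)\xrightarrow{\ a\ }\cD\]
be restriction along $C\mapsto\cD/C$ followed by $a$. It is left exact and preserves colimits, and $\rho_\cD(h\cE)\simeq[\cD,\cE]$ naturally in $\cE$. Let $W$ be the class of maps inverted by every $\rho_\cD$. Then (T4) applies to $W$, with target the product of the $\cD$.

If $V=\colim V_i$ in $\cE$, Lemma \ref{lem:key} says that the map of presheaves $\colim h(\cE/V_i)\to h(\cE/V)$ lies in $W$. So for every $W$-local $G$,
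\begin{equation}\label{eq:cont}
V\mapsto\Hom(h(\cE/V),G)\quad\text{takes small colimits to limits.}
\end{equation}
Both assertions therefore follow once we show that the $W$-local presheaves are exactly the sheaves.

Let $G$ be $W$-local and take $\cE=\cD\in\sD$. The functor \eqref{eq:cont} is representable by (T1). On charts it is $V\mapsto G(\cD/V)$, by the Yoneda lemma. Hence $G$ is a sheaf.

Conversely, let $F$ be a sheaf, and choose $u\colon F\to G$ in $W$ with $G$ local. We have just seen that $G$ is a sheaf. The restrictions of $F$ and $G$ to $\sC_\cD$ thus lie in the image of the right adjoint of $a$. Since $a$ inverts the restriction of $u$, that restriction is an equivalence. As $1\simeq\colim_{C\in\sC_\cD}C$, the value of any sheaf at $\cD$ is the limit of its values at the $\cD/C$. So $u$ is an equivalence, and $F$ is $W$-local.

Now let $\sD$ be arbitrary. We must prove \eqref{eq:cont} for every sheaf $G$. By Lemma \ref{lem:blossom}(i), the small blossoms $\sU\subseteq\sD$ with $\cE\in\ubar$ form a directed family with union $\sD$. Writing $|_\sU$ for restriction to the full subcategory of $\sA$ on the objects of $\sU$, we get
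\[\Hom(h(\cE/V),G)\simeq\lim_\sU\Hom\bigl(h(\cE/V)|_\sU,\,G|_\sU\bigr).\]
Each term on the right takes small colimits in $V$ to limits by the small case, hence so does the left side.
\end{proof}

\begin{thm}\label{thm:ff}
The functor $h\colon\sK\to\Shi(\sA)$ is fully faithful.
\end{thm}

\begin{proof}
For $\cE,\cF\in\sK$ and $V\in\cE$, consider the map $\Hom_\sK(\cE/V,\cF)\to\Hom(h(\cE/V),h\cF)$. Both sides take small colimits in $V$ to limits, by Lemma \ref{lem:descent} and Proposition \ref{prop:main}. The map is an equivalence when $V$ is a chart, by the Yoneda lemma. By Lemma \ref{lem:blossom}(ii), it is an equivalence for $V=1$.
\end{proof}

Together with Lemma \ref{lem:locsmall}, this proves Theorem \ref{thm:A}.

\subsection{Classification of the functors of points}

From now on we write $h^{\et}$ for the functor $h$ in the \'etale case. The next theorem, with Lemma \ref{lem:blossom}(i), proves Theorem \ref{thm:B}.

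\begin{thm}\label{thm:univ}
Let $\sD$ be a small blossom. The $\infty$-topos $\Uni=\Shi(\sD^{\et})$ has a canonical structure sheaf $\cO_\Uni$ making it a $\sD$-\'etendue. The functor $h^{\et}\colon\dbar^{\et}\to\Uni$ is an equivalence, with inverse
\[\Theta(F)=(\Uni/F,\cO_\Uni|_F).\]
In particular, $(\Uni,\cO_\Uni)=\Theta(1)$ is terminal in $\dbar^{\et}$.
\end{thm}

\begin{proof}
\emph{The slices of $\Uni$.} For $\cD\in\sD$, consider the functor
\[\cD\simeq\dbar^{\et}/\cD\xrightarrow{\ h^{\et}\ }\Uni/h^{\et}\cD,\]
where the first equivalence is \eqref{eq:slice}. It is fully faithful by Theorem \ref{thm:ff}, and preserves small colimits by Proposition \ref{prop:main}. Its image contains every representable sheaf over $h^{\et}\cD$, and these generate $\Uni/h^{\et}\cD$ under colimits. So it is an equivalence.

Being induced by the single functor $h^{\et}$, the equivalences $\dbar^{\et}/\cD\simeq\Uni/h^{\et}\cD$ are natural in $\cD\in\sD^{\et}$ with respect to composition. Passing to right adjoints, they are natural with respect to pullback, which by (T3) is the inverse image. Hence the forgetful functor $\sD^{\et}\to\T$ is equivalent to $\cD\mapsto\Uni/h^{\et}\cD$.

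\emph{The structure sheaf.} The colimit of the Yoneda embedding is terminal, so $1\simeq\colim_{\cD\in\sD^{\et}}h^{\et}\cD$ in $\Uni$. By (T2) and the previous step,
\[\Uni\simeq\colim_{\cD\in\sD^{\et}}\Uni/h^{\et}\cD\simeq\colim_{\cD\in\sD^{\et}}\cD\qquad\text{in }\T.\]
Since $\sD^{\et}$ is a subcategory of $\T/\cB$, the structure sheaves $\cO_\cD\colon\cD\to\cB$ form a cocone on this diagram. They therefore induce $\cO_\Uni\colon\Uni\to\cB$, together with equivalences of structured $\infty$-topoi
\begin{equation}\label{eq:theta}
\Theta(h^{\et}\cD)\simeq\cD,\qquad\text{natural in }\cD\in\sD^{\et}.
\end{equation}
The objects $h^{\et}\cD$ cover $\Uni$. So $(\Uni,\cO_\Uni)$ is a $\sD$-\'etendue, and $\Theta$ takes values in $\dbar^{\et}$.

\emph{The equivalence.} By Proposition \ref{prop:main}, applied to the \'etendue $\Uni$ itself, $h^{\et}\Theta\colon\Uni\to\Uni$ preserves small colimits. By \eqref{eq:theta}, it agrees with the identity on the full subcategory of representables. A colimit-preserving functor out of a localization of $\Pshi(\sD^{\et})$ is determined by its restriction to $\sD^{\et}$ \cite[5.1.5.6, 5.5.4.20]{htt}, so $h^{\et}\Theta\simeq\mathrm{id}$. As $h^{\et}$ is fully faithful, it is an equivalence with inverse $\Theta$.
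\end{proof}

\begin{thm}\label{thm:prol}
Let $\sD$ be a locally small blossom and $\sU\subseteq\sD$ a small blossom. The restriction functor $j_\sU^*\colon\Shi(\sD)\to\Shi(\sU^{\et})$ has the left adjoint
\[j^\sU_!\colon\Shi(\sU^{\et})\xrightarrow{\ \Theta\ }\ubar^{\et}\to\dbar\xrightarrow{\ h\ }\Shi(\sD).\]
Its essential image consists of the functors of points of the $\sU$-\'etendues.
\end{thm}

\begin{proof}
For $\cE\in\ubar^{\et}$, the inclusion of the \'etale morphisms among all morphisms is a natural map $h^{\et}\cE\to j_\sU^*h\cE$ of sheaves on $\sU^{\et}$. For $G\in\Shi(\sD)$ and $V\in\cE$, it induces
\[\Hom(h(\cE/V),G)\to\Hom(h^{\et}(\cE/V),j_\sU^*G).\]
Both sides take small colimits in $V$ to limits, by Proposition \ref{prop:main}. When $V$ is a $\sU$-chart, the Yoneda lemma identifies the map with the identity of $G(\cE/V)$. By Lemma \ref{lem:blossom}(ii), it is an equivalence for $V=1$. Both claims now follow because $h^{\et}$ is an equivalence with inverse $\Theta$.
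\end{proof}

By Lemma \ref{lem:blossom}(i), every $\sD$-\'etendue is a $\sU$-\'etendue for some small blossom $\sU\subseteq\sD$, and if $\sD$ is small we may take $\sU=\sD$. This proves Theorem \ref{thm:C}.

\section{Examples and an application}\label{sec:ex}

\begin{ex}[Higher orbifolds]
Among $\infty$-topoi locally ringed in $\mathbb R$-algebras, the open subsets of Euclidean spaces form a small and locally small blossom $\sD$. Its Deligne-Mumford stacks are the \'etale differentiable $\infty$-stacks, and its universal \'etendue is the Haefliger stack \cite[\S6.1]{car}.

This blossom is not stable under pulling back \'etale maps. The pullback of the squaring map of $\mathbb C^\times$ along $z\mapsto z^3-z$, defined on $\mathbb C\setminus\{0,\pm1\}$, is a punctured torus, which does not embed in the plane. The construction of sheafification in \cite[\S5.2]{car} uses pullback functors $\sD^{\et}/\cD'\to\sD^{\et}/\cD$, and so, as written, calls for such stability. Proposition \ref{prop:main} does not.
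\end{ex}

\begin{ex}[Deligne-Mumford stacks]
The affine schemes for a geometry in the sense of \cite{dag} form a locally small blossom, usually not a small one \cite[\S\S5.1--5.2]{car}. For the \'etale geometries, Theorem \ref{thm:C} characterizes higher, derived and spectral Deligne-Mumford stacks, as explained in \cite[\S6.2]{car}.
\end{ex}

Finally, the gluing theorem from which the original proof starts is a consequence of ours.

\begin{cor}[Lurie]
The $\infty$-category $\Str^{\et}$ has small colimits, and the inclusion $\Str^{\et}\to\Str$ preserves them. For $\cB=\iGpd$, this is the corresponding statement for $\T^{\et}\to\T$.
\end{cor}

\begin{proof}
Given a small diagram in $\Str^{\et}$, let $\sL$ consist of its vertices. By Theorem \ref{thm:univ}, the diagram is equivalent to $i\mapsto\Uni/F_i$ for a diagram $(F_i)$ in the universal $\sL$-\'etendue $\Uni$. By Lemma \ref{lem:descent}, $\Uni/\colim F_i$ is its colimit in both $\Str^{\et}$ and $\Str$.
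\end{proof}

\end{document}
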